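# A short proof of the Domokos–Joó theorem on quiver polytopes of dimension at most four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domokos and Joó proved that the toric ideal of a quiver polytope of dimension at most four is generated by quadrics, unless the polytope is the Birkhoff polytope $B_3$. We give a short, self-contained proof that uses no classification and no prior degree bound. A minimal generator of degree $k\ge3$ forces $2k$ lattice points that look, on suitable coordinates, like the rows and columns of a $k\times k$ array. These points span an affine space of dimension $2k-2$, and in that dimension they determine the polytope.

## 1. Introduction

Let $Q$ be a finite quiver without oriented cycles, with vertex set $V$ and arrow set $E$, and let $\theta\in\mathbb Z^V$. For $x\in\mathbb R^E$, let $(Ax)(v)$ be the sum of $x$ over the arrows entering $v$ minus its sum over the arrows leaving $v$. The *quiver polytope*, or flow polytope, of $(Q,\theta)$ is
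$$P=\{x\in\mathbb R^E : x\ge 0,\ Ax=\theta\}. \tag{1}$$
Its *toric ideal* $I(P)\subseteq\mathbb C[t_m : m\in P\cap\mathbb Z^E]$ is the linear span of the binomials
$$t_{m_1}\cdots t_{m_k}-t_{n_1}\cdots t_{n_k}\qquad\text{with}\qquad m_1+\dots+m_k=n_1+\dots+n_k. \tag{2}$$
The zero ideal counts as generated by quadrics.

Two lattice polytopes are *integral-affinely equivalent*, or simply *equivalent*, if an affine isomorphism between their affine hulls identifies the polytopes and identifies the lattice points of the hulls. The *Birkhoff polytope* $B_3$ consists of the doubly stochastic $3\times3$ matrices. It is the quiver polytope of $K_{3,3}$, oriented from one side to the other, with weight $-1$ on the sources and $1$ on the sinks.

We give a new proof of the main theorem of [2].

**Theorem (Domokos–Joó).** *Let $P$ be a quiver polytope.*

1. *If $\dim P\le3$, then $I(P)$ is generated by quadrics.*
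2. *If $\dim P=4$, then either $I(P)$ is generated by quadrics, or $P$ is equivalent to $B_3$ and $I(P)$ is generated by a single cubic.*

### Previous proofs

Haase and Paffenholz [5] proved the theorem for $3\times3$ transportation polytopes. They cut these polytopes into cells along the hyperplanes $x(e)\in\mathbb Z$ and listed the possible cells.

The general proof in [2, §4] also lists cells. It relies on two substantial results of [1]. The first is that $I(P)$ is always generated in degree at most three, which in turn rests on a theorem of Yamaguchi, Ogawa and Takemura [7]. The second reduces quiver polytopes to quivers built from 3-regular graphs. The proof then disposes of products and multiple edges, and computes the cells arising from $K_4$, the prism graph and $K_{3,3}$. A final argument treats polytopes that have $B_3$ as a cell.

In [3], Domokos and Joó strengthened the theorem by showing that, in dimension at most four and apart from $B_3$, the ideal has a squarefree quadratic initial ideal. That proof again classifies the cells, and then triangulates them. I know of no earlier proof that avoids such a classification.

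### What is new

The proof below uses neither of the two results from [1], and it lists no graphs or cells. It needs only one property of flows, namely that they can be rounded, and we include the proof of that property.

The new idea is that a generator of degree $k\ge 3$ forces one specific configuration, which we call a *$k$-grid* (Lemma 2). The grid gives both the dimension bound and the exceptional polytope (Lemma 3). Section 3 records two by-products: Bøgvad's conjecture for quiver polytopes of dimension five, and a sharp degree bound for compressed polytopes. We do not reprove the Gröbner basis result of [3].

Several ingredients are known. Lemma 1 is classical; see for example Baum and Trotter [4]. Step 1 of Lemma 2 is a form of the reduction to a cell in [5] and [2, §4]. Step 2 is the usual common-variable argument, as in [2, §2]. The row-and-column configuration appears at the end of [2, §5] as an *example* with a generator of high degree. We show that it is present whenever such a generator exists.

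## 2. The proof

Floors, ceilings and inequalities of vectors are taken coordinatewise.

**Lemma 1 (rounding).**

(a) *For every $x\in P$ there is a lattice point $u\in P$ with $\lfloor x\rfloor\le u\le\lceil x\rceil$.*

(b) *For $k\ge1$, every lattice point $s\in kP$ is a sum of $k$ lattice points of $P$.*

*Proof.* (a) Consider the arrows on which $x$ is not an integer. Since $\theta$ is integral, no vertex meets exactly one of them. So if there are any, they contain a cycle of the underlying multigraph. Go around this cycle, adding $\varepsilon$ to $x$ on forward arrows and subtracting $\varepsilon$ on backward arrows. This preserves $Ax$. Increase $\varepsilon$ from $0$ until some coordinate on the cycle first becomes an integer. No coordinate has crossed an integer, so the new point lies in $P$ and within the stated bounds. It has fewer non-integer coordinates, and we repeat.

(b) If $k\ge2$, round $s/k$ to $u$ by (a). Then $u\le\lceil s/k\rceil\le s$, so $s-u\in(k-1)P$. Apply induction. ∎

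**Definition.** Let $k\ge3$. A *$k$-grid* in $P$ consists of lattice points $m_1,\dots,m_k,n_1,\dots,n_k\in P$ with $\sum m_i=\sum n_j$, together with arrows $e_{ij}$ for $1\le i,j\le k$, such that
$$m_i(e_{ij})=n_j(e_{ij})=1,\qquad m_{i'}(e_{ij})=n_{j'}(e_{ij})=0\quad(i'\ne i,\ j'\ne j).$$
In other words, on the array of coordinates $(e_{ij})$, the point $m_i$ is the indicator of row $i$, and $n_j$ is the indicator of column $j$. In particular, the $2k$ points are distinct.

**Lemma 2.** *If $I(P)$ has a minimal generator of degree $k\ge3$, then $P$ has a $k$-grid.*

*Proof.* Let $J$ be the ideal generated by the elements of $I(P)$ of degree less than $k$. The hypothesis means that some binomial (2) of degree $k$ is not in $J$. Choose one for which $\sum\|m_i\|^2+\sum\|n_j\|^2$ is smallest, using the Euclidean norm. Put $s=\sum m_i=\sum n_j$.

*Step 1: in each coordinate, any two of the $m_i$ differ by at most $1$, and so do any two of the $n_j$.*

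Suppose, say, that $m_1$ and $m_2$ differ by at least $2$ in some coordinate. Round $(m_1+m_2)/2$ to $u$ by Lemma 1(a), and put $u'=m_1+m_2-u$. In each coordinate, $u$ and $u'$ are the floor and the ceiling of $(m_1+m_2)/2$ in some order. So $u'$ is also a lattice point of $P$.

Two integers with a given sum have the least sum of squares exactly when they differ by at most $1$. Hence $\|u\|^2+\|u'\|^2<\|m_1\|^2+\|m_2\|^2$. Since $t_{m_1}t_{m_2}-t_ut_{u'}\in J$, replacing $m_1,m_2$ by $u,u'$ gives another binomial outside $J$. This contradicts our choice.

*Step 2: for all $i$ and $j$, the vector $s-m_i-n_j$ has a negative coordinate.*

Otherwise it lies in $(k-2)P$, and by Lemma 1(b) it is a sum $w_1+\dots+w_{k-2}$ of lattice points of $P$. The monomial $T=t_{m_i}t_{n_j}t_{w_1}\cdots t_{w_{k-2}}$ shares a variable with each term of our binomial. So each term differs from $T$ by a variable times a binomial of $I(P)$ of degree $k-1$. This puts our binomial in $J$, a contradiction.

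*Step 3: any arrow $e$ on which $s-m_i-n_j$ is negative can serve as $e_{ij}$.*

By the symmetry between the two sides, assume that $p:=m_i(e)\ge n_j(e)$. Let
$$r=\sum_{i'\ne i}m_{i'}(e)=s(e)-m_i(e).$$
Then $0\le r<n_j(e)\le p$, so $p\ge1$. By Step 1,
$$(k-1)(p-1)\ \le\ r\ \le\ n_j(e)-1\ \le\ p-1.$$
As $k\ge3$, this forces $p=1$, $r=0$ and $n_j(e)=1$. Thus $s(e)=m_i(e)=n_j(e)=1$, and all the other summands on both sides vanish at $e$. ∎

**Lemma 3.** *If $P$ has a $k$-grid, then $\dim P\ge2k-2$. If equality holds, then $P$ is determined by $k$ up to equivalence, and $I(P)$ is generated by $t_{m_1}\cdots t_{m_k}-t_{n_1}\cdots t_{n_k}$.*

*Proof.* For any linear combination $x=\sum a_im_i+\sum b_jn_j$, we have
$$x(e_{ij})=a_i+b_j. \tag{3}$$
If $x=0$, it follows that $a_1=\dots=a_k=-b_1=\dots=-b_k$. So, up to scaling, the only affine dependence among the $2k$ points is
$$m_1+\dots+m_k=n_1+\dots+n_k. \tag{4}$$
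Their affine hull therefore has dimension $2k-2$, which proves the inequality.

Suppose that $\dim P=2k-2$. Then every $x\in\operatorname{aff}P$ can be written as $\sum a_im_i+\sum b_jn_j$ with $\sum a_i+\sum b_j=1$. By (4), we may subtract a constant from all the $a_i$ and add it to all the $b_j$. So we may assume that the smallest of the $a_i$, say $a_h$, is $0$. Then (3) gives
$$b_j=x(e_{hj}),\qquad a_i=x(e_{i1})-x(e_{h1})\ge0.$$
Thus all the coefficients are nonnegative if $x\in P$, and all are integers if $x$ is a lattice point. Consequently:

- $P$ is the convex hull of the $2k$ points;
- the lattice points of $\operatorname{aff}P$ are exactly their integer affine combinations.

Take two such polytopes with the same $k$. Their grid points have the same affine dependences, so the bijection between them extends to an isomorphism of the affine hulls. By the two statements above, this isomorphism is an equivalence.

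Finally, the coefficients of a lattice point of $P$ are nonnegative integers with sum $1$. So the $2k$ grid points are the only lattice points of $P$. Put $M=\prod t_{m_i}$ and $N=\prod t_{n_j}$. Since (4) is the only dependence, every nonzero binomial (2) is a monomial times $\pm(M^q-N^q)$ for some $q\ge1$. It is therefore divisible by $M-N$. ∎

**Proof of the Theorem.** The four-dimensional polytope $B_3$ has a $3$-grid. Take the even permutation matrices as $m_1,m_2,m_3$ and the odd ones as $n_1,n_2,n_3$. Each triple sums to the all-ones matrix. An even and an odd permutation of three letters differ by a transposition, so $m_i$ and $n_j$ have a common entry $1$. Take its position as $e_{ij}$.

Now let $\dim P\le4$, and suppose that $I(P)$ is not generated by quadrics. It contains no nonzero linear forms, so it has a minimal generator of some degree $k\ge3$. Lemmas 2 and 3 give
$$4\le 2k-2\le\dim P\le4.$$
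Hence $k=3$ and $\dim P=4$. By the equality case of Lemma 3, $P$ is equivalent to $B_3$ and $I(P)$ is generated by one cubic. ∎

## 3. Two by-products

Nothing in this section is needed for the Theorem.

Bøgvad's conjecture asserts that the toric ideal of a smooth normal lattice polytope is generated by quadrics. In [2] it is deduced for quiver polytopes of dimension at most four. Counting the facets of a grid gives one more dimension.

**Corollary 4.** *If a quiver polytope $P$ of dimension at most five is simple, in particular if it is smooth, then $I(P)$ is generated by quadrics.*

*Proof.* Suppose there is a minimal generator of degree $k\ge3$, and follow the proof of Lemma 2. The point $(s-m_i-n_j)/(k-2)$ lies in $\operatorname{aff}P$, but by Step 2 it is not in $P$. So it violates a facet inequality of $P$, which by (1) can be written as $x(e)\ge0$. By Step 3 we may take this $e$ as $e_{ij}$.

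The facet $\{x\in P:x(e_{ij})=0\}$ contains all the grid points except $m_i$ and $n_j$. So these $k^2$ facets are distinct, and $m_1$ lies on $k(k-1)\ge6$ of them. But no point of a simple polytope $P$ lies on more than $\dim P$ facets. ∎

A lattice polytope is *compressed* if it is equivalent to the intersection of a unit cube with an affine subspace; see [6, Theorem 2.4] for other characterizations. Let $R_k$ be the convex hull of the $2k$ indicator matrices of the rows and columns of a $k\times k$ array. This is the example at the end of [2, §5].

**Corollary 5.** *Let $k\ge3$. If the toric ideal of a compressed polytope $P$ has a minimal generator of degree $k$, then $\dim P\ge2k-2$. Up to equivalence, $R_k$ is the unique such polytope of dimension $2k-2$.*

*Proof.* The quiver was used in Lemmas 1–3 only to prove Lemma 1(a). The rest applies to every polytope of the form (1), with an arbitrary matrix $A$, that satisfies Lemma 1(a).

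Present $P$ as the intersection of a unit cube with an affine subspace. The map $x\mapsto(x,\mathbf 1-x)$ puts it in the form (1), with all vertices $0/1$ vectors. To round a point $x$, write it as a convex combination of vertices and take any vertex with positive coefficient. This vertex agrees with $x$ wherever $x$ is $0$ or $1$. So Lemma 1(a) holds, and Lemmas 2 and 3 give the inequality and the uniqueness.

For existence, let $L$ be the affine hull of the row and column indicators. They form a $k$-grid in $L\cap\mathbb R_{\ge0}^{k\times k}$. The proof of Lemma 3, which does not use rounding, shows that this set equals $R_k$, has dimension $2k-2$, and has a toric ideal generated by one binomial of degree $k$. In particular $R_k=L\cap[0,1]^{k\times k}$, so $R_k$ is compressed. ∎
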